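\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SR}{\mathcal{SR}}

\begin{document}

\title[The Cartan-Thullen theorem for slice regular functions]{A short proof of the Cartan-Thullen theorem for slice regular functions in one quaternionic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Jin, Ren and Sabadini proved that four properties of a slice-open set of quaternions are equivalent: being the domain of existence of a slice regular function, being a domain of slice regularity, slice regular convexity, and $2$-path-symmetry. Their proof uses Stein theory on a Riemann domain built from the slices. We give a short proof of the full theorem which stays in the complex plane. The required functions are obtained by interpolating on each slice separately and then solving one additive Cousin problem.
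\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the quaternionic Cartan-Thullen theorem of Dou, Jin, Ren and Sabadini \cite{DJRS}. The classical theorem \cite{CT} says that domains of existence, domains of holomorphy and holomorphically convex domains in $\bC^n$ are the same. For $n=1$ every open set has these properties. In one quaternionic variable this is no longer so.

The slice regular functions of Gentili and Struppa \cite{GS} are the functions which are holomorphic on each complex plane $\bR+\bR I$ of the quaternions. Their theory was first developed on axially symmetric sets, see \cite{CGSS,GP}. In that setting, Cousin problems are solved in \cite{CM,PV}, and non-extendable functions over general alternative $*$-algebras are constructed in \cite{BW}.

Dou, Ren and Sabadini \cite{DRS} extended the theory to arbitrary slice-open sets, and showed that every domain of slice regularity is $2$-path-symmetric. The converse, and the equivalence with the other two properties, form the main theorem of \cite{DJRS}. The proof there, the only earlier one we know, occupies seven sections. It shows that a connected $2$-path-symmetric set has only countably many exceptional slices, and it glues the slices into a Riemann domain. Distances, hulls and exhaustions are then transferred between the two spaces. Finally, the Stein property of open Riemann surfaces and a convergent series give an interpolation theorem for slice regular functions.

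Our proof uses none of these steps, and runs as follows. Regard the slices as open sets $D_I\subset\bC$. By $2$-path-symmetry they share an open set $D$, containing all their real points, such that each point of $\partial D$ lies in at most one $D_I$. Away from $D$ the slices may overlap in a complicated way, and in \cite{DJRS} they are pulled apart into sheets. We enlarge them instead, to
\[
E_I:=D_I\cup(\bC\setminus\partial D).
\]
Any two of these sets meet exactly in $\bC\setminus\partial D$, where a holomorphic function on $D$, extended by zero, is still holomorphic. Hence, if a holomorphic function is chosen on each slice with no regard to the others, the discrepancies on $D$ are Cousin data for the planar cover $\{E_I\}$. Solving this Cousin problem corrects the chosen functions to a slice regular one (Proposition \ref{pr-glue}). If they grow fast enough at the boundary, so does the corrected function (Theorem \ref{th-growth}), and this gives both non-extendability and convexity. Besides the identity theorem, we use only two textbook results on open subsets of $\bC$, stated in Theorem \ref{th-classical}. The interpolation theorem of \cite{DJRS} is neither used nor reproved.

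The new part of the argument is the cover $\{E_I\}$ and its use in Sections \ref{sec-cousin} and \ref{sec-growth}. The following ingredients come from earlier work, and we prove what we need of them. Proposition \ref{pr-rep} is the representation formula of \cite{DRS}, which generalizes that of \cite{CGSS}. Proposition \ref{pr-core} is essentially \cite[Propositions 3.4 and 3.5]{DJRS}. The necessity of $2$-path-symmetry is deduced from the representation formula, as in \cite[Proposition 9.7]{DRS} and \cite[Proposition 9.1]{DJRS}. Prescribing large values near the boundary is a classical device. It is also used in \cite[Section 9]{DJRS}, as is the passage from an imaginary unit $J$ to $-J$ in the last case of Theorem \ref{th-growth}. We use stem functions in the form given in \cite{GP}; for families of stem functions on non-symmetric domains see \cite{GhS}.

The paper is organized as follows. Section \ref{sec-main} contains the definitions and the statement. Section \ref{sec-2ps} collects three elementary facts. In Section \ref{sec-cousin} we solve the Cousin problem, and in Section \ref{sec-growth} we construct functions with prescribed growth. The main theorem is deduced in Section \ref{sec-proof}.

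\section{Main results}\label{sec-main}

In this section, we recall the definitions of \cite{DRS,DJRS} and state the theorem. Let $\bH$ be the algebra of quaternions and $\bS:=\{I\in\bH:I^2=-1\}$. We regard $\bC$ as a separate plane, not as a subset of $\bH$. For $z=x+yi\in\bC$, $A\subset\bC$, $X\subset\bH$ and $I\in\bS$, put
\begin{gather*}
z^I:=x+yI,\qquad A^I:=\{z^I:z\in A\},\qquad A^*:=\{\bar z:z\in A\},\\
\bC_I:=\bR+\bR I,\qquad X_I:=X\cap\bC_I.
\end{gather*}
A non-real quaternion has exactly two representations of this form, $z^I=\bar z^{-I}$.

A set $\Omega\subset\bH$ is \emph{slice-open} if all the sets
\[
D_I:=\{z\in\bC:z^I\in\Omega\},\qquad I\in\bS,
\]
are open. Note that $D_{-I}=D_I^*$ and $D_I\cap\bR=\Omega\cap\bR$. The slice-open sets form the \emph{slice topology} $\tau_s(\bH)$, and \emph{slice-connected} means connected in this topology. Throughout, $\Omega\in\tau_s(\bH)$.

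\begin{defn}
An $\bH$-valued function $u$ on an open subset of $\bC$ is \emph{$I$-holomorphic} if it is real differentiable and $(\partial_x+I\partial_y)u=0$. A function $f:\Omega\to\bH$ is \emph{slice regular}, written $f\in\SR(\Omega)$, if $z\mapsto f(z^I)$ is $I$-holomorphic on $D_I$ for every $I\in\bS$.
\end{defn}

The conditions on $f$ for $I$ and for $-I$ are equivalent. An $I$-holomorphic function is a holomorphic map into $\bH\cong\bC^2$, with $i$ acting as left multiplication by $I$, so the identity theorem applies to it.

\begin{defn}\label{df-exist}
Let $\mathcal F\subset\SR(\Omega)$. We call $\Omega$ an \emph{$\mathcal F$-domain of existence} unless there are $\Omega_1,\Omega_2\in\tau_s(\bH)$ such that
\begin{enumerate}[label=(\alph*)]
\item $\varnothing\ne\Omega_1\subset\Omega\cap\Omega_2$;
\item $\Omega_2$ is slice-connected and is not contained in $\Omega$;
\item every $f\in\mathcal F$ agrees on $\Omega_1$ with some $\widetilde f\in\SR(\Omega_2)$.
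\end{enumerate}
For $\mathcal F=\{f\}$ we speak of the \emph{domain of existence of $f$}, and for $\mathcal F=\SR(\Omega)$ of a \emph{domain of slice regularity}.
\end{defn}

Let $\mathcal P_0$ be the set of continuous paths $\gamma:[0,1]\to\bC$ with $\gamma(0)\in\bR$, and write $\gamma^I:=\gamma([0,1])^I$. For $X\subset\bH$, put
\begin{align*}
X_{2ps}&:=\{\gamma(1):\gamma\in\mathcal P_0\text{ and }\gamma^I,\gamma^J\subset X\text{ for some }I\ne J\text{ in }\bS\},\\
\bS_X^{2ps}&:=\{I\in\bS:X_I\ne(X_{2ps})^I\}.
\end{align*}

\begin{defn}
The set $\Omega$ is \emph{$2$-path-symmetric} if, whenever $\gamma\in\mathcal P_0$ and $\gamma^I,\gamma^J\subset\Omega$ for two distinct $I,J\in\bS$, we have $\gamma^L\subset\Omega$ for all $L\in\bS$.
\end{defn}

\begin{defn}\label{df-convex}
A set $K\subset\Omega$ is \emph{finite-non-symmetric compact} if every $K_I$ is compact and $\bS_K^{2ps}$ is finite. The \emph{hull} $\widehat K_\Omega$ consists of the points $q\in\Omega$ for which there is $C_q>0$ such that
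\[
|f(q)|\le C_q\sup_K|f|\qquad\text{for all }f\in\SR(\Omega).
\]
We call $\Omega$ \emph{slice regularly convex} if $(\widehat K_\Omega)_I$ is relatively compact in $\Omega_I$ for every finite-non-symmetric compact $K\subset\Omega$ and every $I\in\bS$.
\end{defn}

We shall prove the following result, which is \cite[Theorem 2.10]{DJRS}.

\begin{thm}[Cartan-Thullen]\label{th-ct}
For $\Omega\in\tau_s(\bH)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is the domain of existence of some $f\in\SR(\Omega)$;
\item $\Omega$ is a domain of slice regularity;
\item $\Omega$ is slice regularly convex;
\item $\Omega$ is $2$-path-symmetric.
\end{enumerate}
\end{thm}

\section{$2$-path-symmetric slice-open sets}\label{sec-2ps}

In this section, we describe the common part of the slices of a $2$-path-symmetric set. We begin with the representation formula, which holds on every slice-open set.

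\begin{prop}\label{pr-rep}
Let $f\in\SR(\Omega)$ and $I,J,L\in\bS$ with $I\ne J$. Put
\[
\alpha:=(L-J)(I-J)^{-1},\qquad\beta:=(L-I)(J-I)^{-1}.
\]
Then $g(z):=\alpha f(z^I)+\beta f(z^J)$ is $L$-holomorphic on $D_I\cap D_J$, and $g(z)=f(z^L)$ on every component of $D_I\cap D_J\cap D_L$ which meets $\bR$.
\end{prop}

\begin{proof}
The identities $L(L-J)=-(L-J)J$ and $I(I-J)=-(I-J)J$ give $L\alpha=\alpha I$. In the same way $L\beta=\beta J$. Hence $g$ is $L$-holomorphic. Since $\alpha+\beta=1$, we have $g=f$ on $\Omega\cap\bR$, and the identity theorem gives the second assertion.
\end{proof}

\begin{prop}\label{pr-core}
Let $\Omega$ be $2$-path-symmetric, $D:=\Omega_{2ps}$, and $I\ne J$. Then $D$ is the union of the components of $D_I\cap D_J$ which meet $\bR$. In particular, $D$ is open, $D^*=D$, $\Omega\cap\bR\subset D\subset D_I$, and
\begin{equation}\label{eq-boundary}
\partial D\cap D_I\cap D_J=\varnothing.
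\end{equation}
\end{prop}

\begin{proof}
This union consists of the endpoints of the paths of $\mathcal P_0$ which lie in $D_I\cap D_J$. By $2$-path-symmetry these paths are the same for all pairs $I\ne J$, so the union is $D$. Thus $D$ is open and closed in the open set $D_I\cap D_J$, which gives \eqref{eq-boundary}. Taking $J=-I$ gives $D^*=D$.
\end{proof}

\begin{prop}\label{pr-bounded}
Let $\Omega$ be $2$-path-symmetric and let $K\subset\Omega$ be finite-non-symmetric compact. Then every $f\in\SR(\Omega)$ is bounded on $K$.
\end{prop}

\begin{proof}
Choose $I\notin\bS_K^{2ps}$. Since $(K_{2ps})^I=K_I$, the set $K_{2ps}$ is a compact subset of $\Omega_{2ps}$. Propositions \ref{pr-rep} and \ref{pr-core}, with $J=-I$, give
\[
|f(z^L)|\le|f(z^I)|+|f(z^{-I})|,\qquad z\in\Omega_{2ps},\quad L\in\bS.
\]
So $f$ is bounded on $\bigcup_L(K_{2ps})^L$. The rest of $K$ lies in finitely many of the compact sets $K_L$, on each of which $f$ is continuous.
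\end{proof}

\section{A Cousin problem in the plane}\label{sec-cousin}

In this section, we turn holomorphic functions given on the separate slices into a slice regular function. We use two classical results.

\begin{thm}\label{th-classical}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\{U_\lambda\}$ be a family of open subsets of $\bC$, and let $F_\lambda:U_\lambda\to\bC$ be arbitrary functions whose differences $F_\lambda-F_\mu$ are holomorphic on $U_\lambda\cap U_\mu$. Then there are holomorphic functions $H_\lambda$ on $U_\lambda$ with $H_\lambda-H_\mu=F_\lambda-F_\mu$ on $U_\lambda\cap U_\mu$.
\item Let $U\subset\bC$ be open, and let $A\subset U$ have no accumulation point in $U$. Then every function $A\to\bC$ extends to a holomorphic function on $U$.
\end{enumerate}
\end{thm}

Part (b) is \cite[Theorem 15.13]{Ru}. Part (a), for countable families, is \cite[Theorem 1.4.5]{Ho}. For an arbitrary family, apply that result to a countable subfamily with the same union. The resulting functions $F_\mu-H_\mu$ patch to one function $\Phi$ on the union, and $H_\lambda:=F_\lambda-\Phi$ is holomorphic for every $\lambda$. Working componentwise, both parts hold for maps into a finite-dimensional complex vector space.

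We apply them to $\bH_\bC:=\bC\otimes_\bR\bH=\{p+iq:p,q\in\bH\}\cong\bC^4$, which contains both $\bC$ and $\bH$. For $w=p+iq$, put $\bar w:=p-iq$ and $w^I:=p+Iq$. Then
\begin{equation}\label{eq-rules}
(\lambda w)^I=\lambda^Iw^I\quad(\lambda\in\bC),\qquad\qquad\bar w^{-I}=w^I.
\end{equation}
If $G:U\to\bH_\bC$ is holomorphic, then $z\mapsto G(z)^I$ is $I$-holomorphic on $U$, and $G^*(z):=\overline{G(\bar z)}$ is holomorphic on $U^*$.

In the rest of this section and in the next, $\Omega$ is $2$-path-symmetric and
\[
D:=\Omega_{2ps},\qquad E_I:=D_I\cup(\bC\setminus\partial D),\qquad E:=\bigcup_{I\in\bS}E_I.
\]
These sets are open. By Proposition \ref{pr-core}, $E_I^*=E_{-I}$, $E^*=E$, and
\begin{equation}\label{eq-cover}
E_I\cap E_J=\bC\setminus\partial D\qquad\text{for }I\ne J.
\end{equation}

\begin{prop}\label{pr-glue}
Let $\varphi_I:D_I\to\bC$, $I\in\bS$, be holomorphic functions with $\varphi_{-I}=\varphi_I^*$. Let $A=A^*\subset E$ have no accumulation point in $E$, and suppose that all the $\varphi_I$ agree on $A\cap D$. Then there are $f\in\SR(\Omega)$ and holomorphic maps $H_J:E_J\to\bH_\bC$, vanishing on $A\cap E_J$, such that
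\begin{equation}\label{eq-glue}
f(z^I)+H_J(z)^I=
\begin{cases}
\varphi_I(z)^I,& z\notin D\text{ or }J=I,\\[1ex]
\varphi_J(z)^I\,\dfrac{1-IJ}{2}+\varphi_{-J}(z)^I\,\dfrac{1+IJ}{2},& z\in D,
\end{cases}
\end{equation}
for all $I,J\in\bS$ and $z\in D_I\cap E_J$.
\end{prop}

\begin{proof}
Define $F_I:\bC\to\bH_\bC$ by
\[
F_I:=\varphi_I\,\frac{1-iI}{2}+\varphi_{-I}\,\frac{1+iI}{2}\quad\text{on }D,\qquad F_I:=0\quad\text{on }\bC\setminus D.
\]
Then $F_I$ is holomorphic on $\bC\setminus\partial D$, $F_I^*=F_{-I}$, all the $F_I$ agree on $A$, and
\begin{equation}\label{eq-stem}
F_I(z)^I=\varphi_I(z)^I,\qquad z\in D.
\end{equation}
By \eqref{eq-cover} and Theorem \ref{th-classical}(a), there are holomorphic maps $H_I:E_I\to\bH_\bC$ with
\begin{equation}\label{eq-cousin}
H_I-H_J=F_I-F_J\qquad\text{on }E_I\cap E_J.
\end{equation}

We normalize them in two steps. At a point of $A$, all the $H_I$ defined there take the same value. By Theorem \ref{th-classical}(b), some holomorphic map on $E$ takes these values on $A$. Subtracting it from every $H_I$, we obtain $H_I=0$ on $A\cap E_I$. Next, replace each $H_I$ by $\frac12(H_I+H_{-I}^*)$. This preserves \eqref{eq-cousin} and the vanishing on $A$, and gives $H_I^*=H_{-I}$.

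Now set
\[
f(z^I):=\bigl(\varphi_I(z)-H_I(z)\bigr)^I,\qquad z\in D_I,\quad I\in\bS.
\]
By \eqref{eq-rules}, the pairs $(z,I)$ and $(\bar z,-I)$ give the same value, so $f$ is well defined on $\Omega\setminus\bR$. On $D$, the map $F:=F_I-H_I$ is independent of $I$ by \eqref{eq-cousin}, and hence $F^*=F$. For $x\in\Omega\cap\bR\subset D$ we therefore have $F(x)\in\bH$, and by \eqref{eq-stem} every $I$ gives the same value $f(x)=F(x)^I=F(x)$. Thus $f$ is well defined. It is slice regular because $\varphi_I-H_I$ is holomorphic on $D_I$.

Finally, by \eqref{eq-cousin}, the left side of \eqref{eq-glue} equals $\varphi_I(z)^I-F_I(z)^I+F_J(z)^I$. If $z\notin D$ or $J=I$, the last two terms cancel. If $z\in D$, the first two cancel by \eqref{eq-stem}, and $F_J(z)^I$ is the expression in the second line of \eqref{eq-glue}.
\end{proof}

\section{Growth Theorem}\label{sec-growth}

In this section, we construct a slice regular function which is large near the boundaries of all slices at once. Let $\chi$ be the chordal distance on $\bC_\infty:=\bC\cup\{\infty\}$, normalized so that
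\[
\chi(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}\le|z-w|,\qquad z,w\in\bC.
\]

\begin{thm}[Growth Theorem]\label{th-growth}
Let $\Omega\in\tau_s(\bH)$ be $2$-path-symmetric. Let $Q_1,Q_2,\dots$ be pairwise disjoint finite subsets of $\bC$ with $Q_n^*=Q_n$, and let $0<m_n\to\infty$. Then there is $f\in\SR(\Omega)$ with the following property. Whenever $I\in\bS$, $a\in\bC_\infty\setminus D_I$, and
\begin{equation}\label{eq-approach}
z_n\in Q_n\cap D_I,\qquad\chi(z_n,a)\le1/n\qquad\text{for all large }n,
\end{equation}
we have $\limsup_{n\to\infty}|f(z_n^I)|/m_n>0$.
\end{thm}

\begin{proof}
Let $m:\bigcup_nQ_n\to\bR$ be the function equal to $m_n$ on $Q_n$. For an open set $U\subset\bC$, put
\[
N(U):=\bigcup_{n\ge1}\bigl\{z\in Q_n\cap U:\chi(z,\bC_\infty\setminus U)\le1/n\bigr\}.
\]
A compact subset of $U$ has positive distance from $\bC_\infty\setminus U$, so it contains only finitely many points of $N(U)$. Also $N(U^*)=N(U)^*$.

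For one $I$ in each antipodal pair of $\bS$, use Theorem \ref{th-classical}(b) to choose a holomorphic function $\varphi_I$ on $D_I$ with
\begin{equation}\label{eq-values}
\varphi_I=m\qquad\text{on }N(D_I)\cup\bigl(N(E)\cap D_I\bigr),
\end{equation}
and put $\varphi_{-I}:=\varphi_I^*$. Since $m(\bar z)=m(z)$ is real, \eqref{eq-values} holds for all $I\in\bS$. Let $f$ and $H_J$ be given by Proposition \ref{pr-glue} with $A:=N(E)$.

Let $I$, $a$ and $z_n$ satisfy \eqref{eq-approach}, and consider only large $n$. For every open set $U$,
\begin{equation}\label{eq-net}
z_n\in U\text{ and }a\notin U\quad\Longrightarrow\quad z_n\in N(U).
\end{equation}
In particular $\varphi_I(z_n)=m_n$. There are three cases.

\emph{Case 1: $a\notin E$.} By \eqref{eq-net}, $z_n\in A$, so $H_I(z_n)=0$. Then \eqref{eq-glue} with $J=I$ gives $f(z_n^I)=m_n$.

In the other two cases $a\in E_J$ for some $J$. Then $z_n\in E_J$, and $H_J(z_n)$ is bounded because $H_J$ is continuous at $a$.

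\emph{Case 2: $a\in E_J$, and $z_n\notin D$ for infinitely many $n$.} For these $n$, the first line of \eqref{eq-glue} gives $f(z_n^I)=m_n+O(1)$.

\emph{Case 3: $a\in E_J$, and $z_n\in D$ for all large $n$.} Since $a\notin D_I\supset D$, we have $a\in\partial D$. Hence $a\in D_J$, and so $J\ne I$ and $\varphi_J(z_n)$ is bounded. By \eqref{eq-boundary}, $a\notin D_{-J}$. As $z_n\in D\subset D_{-J}$, it follows from \eqref{eq-net} and \eqref{eq-values} that $\varphi_{-J}(z_n)=m_n$. The second line of \eqref{eq-glue} now gives
\[
f(z_n^I)=m_n\,\frac{1+IJ}{2}+O(1),
\]
and $1+IJ=I(J-I)\ne0$.
\end{proof}

\section{Proof of the Cartan-Thullen Theorem}\label{sec-proof}

In this section, we prove Theorem \ref{th-ct}. The necessity of $2$-path-symmetry comes from Proposition \ref{pr-rep}, and its sufficiency from Theorem \ref{th-growth}.

\begin{proof}[Proof of Theorem \ref{th-ct}]
(i)$\Rightarrow$(ii) is immediate from Definition \ref{df-exist}.

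\smallskip
(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv). Suppose that (iv) fails. Then there are $I\ne J$ and $L$ in $\bS$, and a path $\gamma\in\mathcal P_0$ which lies in $D_I\cap D_J$ but not in $D_L$. It starts in $\Omega\cap\bR\subset D_L$. Stopping it when it first leaves $D_L$, we may assume that $\gamma([0,1))\subset D_L$ and $a:=\gamma(1)\notin D_L$. The point $a\in D_I\setminus D_L$ is not real, so there is a closed disc $\Delta\subset(D_I\cap D_J)\setminus\bR$ centered at $a$. Let $B$ be its interior, and let $U$ be the component of $D_I\cap D_J\cap D_L$ containing $\gamma([0,1))$. Put
\[
\Omega_1:=(U\cap B)^L,\qquad\Omega_2:=B^L,\qquad K:=\Delta^I\cup\Delta^J.
\]
None of these sets meets $\bR$. Hence $\Omega_1$ and $\Omega_2$ are slice-open. Also $K_{2ps}=\varnothing$ and $\bS_K^{2ps}=\{\pm I,\pm J\}$, so $K\subset\Omega$ is finite-non-symmetric compact. The set $\Omega_2$ is slice-connected, and $a^L\in\Omega_2\setminus\Omega$ lies in the closure of $\Omega_1$ in $\bC_L$.

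By Proposition \ref{pr-rep}, for every $f\in\SR(\Omega)$ the function
\[
\widetilde f(z^L):=\alpha f(z^I)+\beta f(z^J),\qquad z\in B,
\]
is slice regular on $\Omega_2$ and equals $f$ on $\Omega_1$. So (ii) fails. Moreover $|f|\le(|\alpha|+|\beta|)\sup_K|f|$ on $\Omega_1$. Thus $\Omega_1\subset(\widehat K_\Omega)_L$, and (iii) fails as well.

\smallskip
(iv)$\Rightarrow$(iii). Let $K\subset\Omega$ be finite-non-symmetric compact, and suppose that $(\widehat K_\Omega)_I$ is not relatively compact in $\Omega_I$. Then $Z:=\{z\in D_I:z^I\in\widehat K_\Omega\}$ has an accumulation point $a\in\bC_\infty\setminus D_I$. Choose inductively $z_n\in Z$ with $\chi(z_n,a)\le1/n$, so that the sets $Q_n:=\{z_n,\bar z_n\}$ are pairwise disjoint. Let $C_n\ge1$ be a constant for the point $z_n^I$ as in Definition \ref{df-convex}, and put $m_n:=nC_n$. By Proposition \ref{pr-bounded}, every $f\in\SR(\Omega)$ satisfies
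\[
\frac{|f(z_n^I)|}{m_n}\le\frac1n\sup_K|f|\longrightarrow0.
\]
This contradicts Theorem \ref{th-growth}.

\smallskip
(iv)$\Rightarrow$(i). Choose inductively pairwise disjoint finite sets $Q_n=Q_n^*$ such that every point of $\{|z|\le n\}$ is at Euclidean distance less than $1/(2n)$ from $Q_n$. Let $f$ be given by Theorem \ref{th-growth} with $m_n:=n$. We claim that, for every $I\in\bS$ and every open disc $B\subset D_I$,
\begin{equation}\label{eq-unbounded}
\partial B\not\subset D_I\quad\Longrightarrow\quad f\text{ is unbounded on }B^I.
\end{equation}
Indeed, let $a\in\partial B\setminus D_I$. For large $n$, the open disc of radius $1/(2n)$ which lies in $B$ and touches $\partial B$ at $a$ contains a point $z_n\in Q_n$. These points satisfy \eqref{eq-approach}, and the claim follows.

Suppose that $\Omega$ is not the domain of existence of $f$, and let $\Omega_1,\Omega_2,\widetilde f$ be as in Definition \ref{df-exist}. Put
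\[
V:=\{q\in\Omega\cap\Omega_2:f(q+t)=\widetilde f(q+t)\text{ for all real }t\text{ near }0\}.
\]
Real translations preserve every plane $\bC_I$. So, by the identity theorem, $V_I$ is the union of those components of $(\Omega\cap\Omega_2)_I$ on which $f=\widetilde f$. Hence $V$ is slice-open. Since $\Omega_1\subset V\subset\Omega$, it is a nonempty proper subset of the slice-connected set $\Omega_2$. Therefore $\Omega_2\setminus V$ is not slice-open; that is, for some $I$, the set $V_I$ has a boundary point $b$ in $(\Omega_2)_I$.

Take $c\in V_I$ close to $b$, and let $B^I$ be the largest open disc in $V_I$ centered at $c$. Its radius is at most $|c-b|$, so its closure lies in $(\Omega_2)_I$ if $c$ is close enough to $b$. Then $f=\widetilde f$ is bounded on $B^I$, and \eqref{eq-unbounded} shows that the closure of $B^I$ also lies in $\Omega_I$. Being connected, this closed disc lies in one component of $(\Omega\cap\Omega_2)_I$, hence in $V_I$. This contradicts the maximality of $B^I$.
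\end{proof}

\begin{rmk}
In \cite[Proposition 9.1]{DJRS}, the test set for (iii)$\Rightarrow$(iv) is $K=\gamma^I\cup\gamma^J$. For that set $\bS_K^{2ps}$ is infinite, since $K_{2ps}$ contains non-real points while all but finitely many slices of $K$ lie in $\bR$. This is why we use two discs away from the real axis. In the other direction, we used only that slice regular functions are bounded on $K$. So Theorem \ref{th-ct} remains true if convexity is tested on all sets $K\subset\Omega$ with this property.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BW} C. Bisi and J. Winkelmann, \emph{Slice regular functions on alternative $*$-algebras: prescribing zeroes and values on discrete sets and related extension problems}, arXiv:2609.06160 (2026).

\bibitem{CT} H. Cartan and P. Thullen, \emph{Zur Theorie der Singularit\"aten der Funktionen mehrerer komplexen Ver\"anderlichen}, Math. Ann. \textbf{106} (1932), 617--647.

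\bibitem{CGSS} F. Colombo, G. Gentili, I. Sabadini and D. Struppa, \emph{Extension results for slice regular functions of a quaternionic variable}, Adv. Math. \textbf{222} (2009), 1793--1808.

\bibitem{CM} F. Colombo and S. Mongodi, \emph{The Cauchy transform in the slice hyperholomorphic setting and related topics}, arXiv:1804.10903 (2018).

\bibitem{DJRS} X. Dou, M. Jin, G. Ren and I. Sabadini, \emph{Domains of existence of slice regular functions in one quaternionic variable}, arXiv:2405.03394 (2024).

\bibitem{DRS} X. Dou, G. Ren and I. Sabadini, \emph{Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions}, J. Eur. Math. Soc. \textbf{25} (2023), 3665--3694.

\bibitem{GS} G. Gentili and D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), 279--301.

\bibitem{GP} R. Ghiloni and A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.

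\bibitem{GhS} R. Ghiloni and C. Stoppato, \emph{Quaternionic slice regularity beyond slice domains}, arXiv:2312.13982 (2023).

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{PV} J. Prezelj and F. Vlacci, \emph{Vanishing of quaternionic cohomology groups and applications}, arXiv:2405.13411 (2024).

\bibitem{Ru} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
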